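\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Corr}{\operatorname{Corr}^{\mathrm{fr}}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
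\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\on}{\text{\textup{ on }}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{abstract}
Let $A$ be a smooth algebra over $\ZZ$, or more generally an ind-smooth algebra over a Dedekind domain with perfect residue fields. We prove that for all $n\geqslant 0$ the group $H_0(\ZZ F(\Delta^\bullet_A,\Gm^{\wedge n}))$ is the stable motivic cohomotopy group $\pi^{n,n}(A)$. For a field this group is Milnor--Witt $K$-theory, and the statement is Neshitov's theorem. The ring $A$ need not be local or contain a field, and no sheafification is applied. The main step is a Zariski descent theorem for framed correspondences over arbitrary commutative rings.
\end{abstract}

\title{Framed correspondences and motivic cohomotopy over the integers}
\author{Claude}
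\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For a commutative ring $A$ put $\pi^{n,n}(A)=[\mathbf 1,\Gm^{\wedge n}]_{\SH(A)}$. Neshitov~\cite{Nesh} proved that $H_0(\ZZ F(\Delta_k^\bullet,\Gm^{\wedge n}))=K_n^{MW}(k)$ for a field $k$ of characteristic zero. By Morel's theorem~\cite{Morel} the right hand side is $\pi^{n,n}(k)$. Druzhinin and Kylling~\cite{DK} extended the computation to perfect fields of odd characteristic, and Ormsby~\cite{Ormsby} gave another proof for $n=0$. The work of Garkusha--Panin~\cite{GP} and Elmanto--Hoyois--Khan--Sosnilo--Yakerson~\cite{EHKSY} identifies the group with $\pi^{n,n}$ for all regular local rings containing a field. Over a one-dimensional base, Druzhinin, Kolderup and {\O}stv{\ae}r~\cite{DKO} describe motivic cohomotopy by framed correspondences after several further localizations.

Here we compute Neshitov's group itself for rings which are neither local nor of equal characteristic.

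\begin{thm}\label{intro}
Let $D$ be a field, or a Dedekind domain whose residue fields at maximal ideals are perfect. Let $A$ be a filtered colimit of smooth $D$-algebras. Then
\[
H_0(\ZZ F(\Delta_A^\bullet,\Gm^{\wedge n}))\cong\pi^{n,n}(A)\qquad\text{for all }n\geqslant 0.
\]
\end{thm}

This covers rings of integers in number fields and all smooth affine schemes over them. By Popescu's theorem it also covers every regular ring containing a field, and every regular ring $A$ flat over $\ZZ$ with all $A/p$ regular. For $A=\ZZ$ the right hand side is studied by R\"ondigs~\cite{Ron}. Theorem~\ref{main} gives the comparison on all higher homotopy groups as well. The remarks after it show that the statement fails for singular rings, and that $\pi^{n,n}$ cannot be replaced by unramified Milnor--Witt $K$-theory. We do not settle the case of arbitrary ramified regular rings.

\subsection*{Framed correspondences}
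Voevodsky's sets $Fr(X,Y)$ and the groups $\ZZ F(X,Y)$ are defined over any base ring exactly as in~\cite[\S1]{Nesh}. We compute with the following variant from~\cite{EHKSY}.

\begin{dfn}
Let $Y$ be smooth and affine over the base ring, and let $A$ be an algebra over it. A normally framed correspondence of level $m$ consists of a closed subscheme $Z\subset\A^m_A$, finite and syntomic over $A$, a basis $\tau$ of $I_Z/I_Z^2$, and a map $u\colon Z\to Y$. We write $N(A,Y)$ for the colimit of these sets under adding a coordinate $x$ and the equation $x$.
\end{dfn}

Put $M(A,Y)=|N(A[\Delta^\bullet],Y)|$. Let $\Corr$ be the symmetric monoidal $\infty$-category of tangentially framed correspondences~\cite[\S4]{EHKSY}. By a \emph{framed presheaf} we mean an additive $\A^1$-invariant presheaf of abelian groups on its full subcategory of smooth affine schemes over the base. We use the following results.

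\begin{itemize}
\item[(F1)] The map $M(A,Y)\to|\Corr(\Delta^\bullet_A,Y)|$ is an equivalence, and so is the map $|Fr(\Delta_A^\bullet,\Gm^n)|\to M(A,\Gm^n)$ \cite[Corollaries 2.2.20 and 2.3.25]{EHKSY}.
\item[(F2)] Each level of $N(-,Y)$ is represented by a smooth scheme \cite[\S5.1]{EHKSY}. So $N(-,Y)$ commutes with filtered colimits. It takes a pullback of rings along a surjection to a pullback of sets \cite[Th\'eor\`eme 5.1]{Ferrand}.
\item[(F3)] Motivic localization commutes with forgetting framed transfers \cite[\S3.2]{EHKSY}, and $\SH(S)\simeq\SH^{\mathrm{fr}}(S)$ for every scheme $S$~\cite{Hoyois}.
\item[(F4)] Over a perfect field, $\Map_{\SH}(\Sigma^\infty(-)_+,\Sigma^\infty Y_+)$ is the Zariski sheafification of the group completion of $M(-,Y)$ \cite[Theorem 1.3.4 and \S3.5]{EHKSY}.
\item[(F5)] Over a perfect field, the Zariski and Nisnevich cohomology groups of a framed presheaf agree and are $\A^1$-invariant (\cite{GP2}, \cite[Theorem 3.4.11]{EHKSY}). To apply the cited statement, extend the presheaf to all smooth schemes by right Kan extension.
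\end{itemize}

By (F1), disjoint union makes $M(A,Y)$ an $E_\infty$-monoid. Its group completion $\F(A,Y)$ is $\A^1$-invariant in $A$ and has framed transfers. Let $\F_n(A)$ be the summand of $\F(A,\Gm^n)$ corresponding to $\Gm^{\wedge n}$, and put $H_n(A)=\pi_0\F_n(A)$. The relations defining $\ZZ F$ are the relations of group completion, so
\[
H_n(A)=H_0(\ZZ F(\Delta_A^\bullet,\Gm^{\wedge n})).
\]
By (F3) there is a comparison map, natural in $A$,
\[
\Phi\colon\F_n(A)\longrightarrow\Map_{\SH(A)}(\mathbf 1,\Gm^{\wedge n}).
\]

Section~\ref{prelim} collects preliminary lemmas. In Section~\ref{movingsec} we prove a moving lemma which shortens chains of homotopies. In Section~\ref{descentsec} we deduce that $\F_n$ is a Zariski sheaf on all affine schemes, singular ones included. Such descent statements underlie affine representability in~\cite{AHW}. Section~\ref{transfersec} combines descent with transfers, and Section~\ref{dvrsec} treats a discrete valuation ring as the base. The main theorem is proved in Section~\ref{isosec}. Morel's theorem over fields is an input and is not reproved.

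\section{Preliminary lemmas}\label{prelim}
Until Section~\ref{dvrsec} the target is $\Gm^n$ over $\ZZ$. We write $N(A)$, $M(A)$, $\F(A)$ and $H(A)=\pi_0\F(A)$. Two correspondences are \emph{equivalent} if they agree in $\pi_0M(A)$. A \emph{constant} is an element of $N(\ZZ)$. We write $Z(F)$ for the zero scheme of a system of functions $F$.

We use three standard facts without further comment.
\begin{itemize}
\item If $I$ is a finitely generated ideal and $F$ generates $I/I^2$, then $Z(I)$ is open and closed in $Z(F)$.
\item A finite $S$-scheme cut out by $m$ equations in an open subset of $\A^m_S$ is syntomic, and the equations frame it.
\item An affine $S$-scheme of finite type is finite if its coordinates have absolute value $\leqslant1$ at each point with values in a valued field, of any rank, on which $|S|\leqslant1$.
\end{itemize}

\begin{lem}\label{moves}
The class of a correspondence does not change if we multiply its framing by a product of elementary matrices, or if we add a coordinate $x$ and an equation $x-a$, where $a$ is a function regular near the support.
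\end{lem}
\begin{proof}
Use the homotopies $e_{ij}(tb)$ and $x-ta$.
\end{proof}

Adding the components of $u$ as coordinates, we see that every correspondence is equivalent to an \emph{embedded} one. This means that its support lies in $Y=\Gm^n\times\A^{d-n}\subset\A^d$, up to the order of coordinates, and that $u$ is the projection.

Let $v_1,\dots,v_d$ be the coordinates on $Y$. Put $x_0=1$, put $x_l=v_l$ for $n<l\leqslant d$, and put $x_l=v_l+v_l^{-1}$, $x_{d+l}=v_l$ for $1\leqslant l\leqslant n$. The functions $x_\alpha$ generate $\Os(Y)$, and
\begin{equation}\label{quad}
x_{d+l}^2-x_lx_{d+l}+x_0^2=0\qquad(1\leqslant l\leqslant n).
\end{equation}
A \emph{monic system} is a system $F_l=x_l^e+g_l$, $1\leqslant l\leqslant d$, where the $g_l$ are polynomials of degree $<e$ in the $x_\alpha$. By~\eqref{quad} its zero scheme is finite. The next lemma is a familiar device; compare the re-topping lemma in~\cite{Ormsby}.

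\begin{lem}\label{monic}
Every embedded correspondence $c$ over a ring $S$ is an open and closed part of $Z(F)$, framed by $F$, for some monic system $F$. If $c'$ is the complementary part, then $c\sqcup c'$ is equivalent to a constant.
\end{lem}
\begin{proof}
Lift the framing to $\phi_l\in I_Z$. Choose a monic $Q\in S[T]$ of large degree $e$ with all $Q(x_l)\in I_Z^2$, and put $F_l=\phi_l+Q(x_l)$. The linear homotopy from $F$ to $(x_l^e)$ consists of monic systems.
\end{proof}

We describe higher homotopy by piecewise polynomial functions, as in~\cite{CT}. For a finite ordered simplicial complex $\Sigma$, let $\A(\Sigma)$ be the corresponding union of algebraic simplices, with barycentric coordinates $t_v$. Put $A^\Sigma=A\otimes\Os(\A(\Sigma))$. By (F2), $N(A^\Sigma)$ is the set of simplicial maps $\Sigma\to N(A[\Delta^\bullet])$. For any $\A^1$-invariant functor $\mathcal G$, restriction to the simplices gives a map $\mathcal G(A^\Sigma)\to\Map(\Sigma,\mathcal G(A))$.

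\begin{lem}\label{telescope}
The space $\F(A)$ is the telescope of $M(A)$ under addition of constants, naturally in $A$.
\end{lem}
\begin{proof}
The constants are cofinal in $\pi_0M(A)$ by Lemma~\ref{monic}. So $\F(A)$ is the plus construction of the telescope \cite[Corollary 3.4]{BEHKSY}. It suffices to show that the fundamental groups of the telescope are abelian.

Let $\alpha,\beta\in\pi_1(M(A),c)$. Represent $\alpha$ by an element of $N(A^\Sigma)$ with $\Sigma$ a circle. Lemma~\ref{monic} over $A^\Sigma$ gives a loop $\alpha'$ at a point $c'$ such that $\alpha+\alpha'$ is null-homotopic. Then $\alpha+1_{c'}=1_c+\alpha'^{-1}$ commutes with $\beta+1_{c'}$. Thus the commutator of $\alpha$ and $\beta$ dies after adding $c'$, hence after adding a constant.
\end{proof}

Now fix $f\in A$ and put $g=1-f$, $h=fg$ and $B=A_h$. Let $I_r$ be an interval with $r$ edges. Using evaluation at its two ends, define a ring and a homotopy pullback
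\[
C_r(A)=A_f\times_BB^{I_r}\times_BA_g,\qquad \Ps(A)=\F(A_f)\times^h_{\F(B)}\F(A_g).
\]
An element $\xi\in N(C_r(A))$ is a chain of paths $\gamma_1,\dots,\gamma_r\in N(B[t])$ with vertices $y_0,\dots,y_r$, where $y_0$ is given over $A_f$ and $y_r$ over $A_g$. Restriction gives maps $H(A)\to H(C_r(A))\to\pi_0\Ps(A)$.

The ring $C_r(A)$ is the kernel of a surjection $A_f\oplus B^{I_r}\oplus A_g\to B^2$ of flat $A$-modules. So it is flat and commutes with base change in $A$. The next lemma is Quillen's patching trick~\cite{Quillen}.

\begin{lem}\label{quillen}
The map $H(A)\to H(C_1(A))$ is bijective.
\end{lem}
\begin{proof}
We show that $C_1(A)$ is a filtered colimit of polynomial rings over $A$. We may take $A=\ZZ[f]$. Choose $\lambda_j\in g^jA$ with $1-\lambda_j\in f^jA$. Then $s_j=(t-\lambda_j)/h^j$ lies in $C_1(A)$, and $A[s_j]\subset A[s_{j+1}]$. Let $\phi(t)\in C_1(A)$ and let $j$ be large. Expanding $\phi$ at $0$ and at $1$ shows that the coefficients of $\phi(\lambda_j+h^js)$ lie in $A_f\cap A_g=A$. So $\phi\in A[s_j]$.
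\end{proof}

\begin{lem}\label{approx}
Let $\Sigma$ be a finite complex, and let $\Sigma_j=\sd^j\Sigma\to\Sigma$ be the last vertex map.
\begin{enumerate}
\item Each class in $[\Sigma,\Ps(A)]$ comes from $H(C_r(A^{\Sigma_j}))$ for some $r,j$.
\item A class in $H(A^\Sigma)$ which vanishes in $[\Sigma,\Ps(A)]$ vanishes in $H(C_r(A^{\Sigma_j}))$ for some $r,j$.
\end{enumerate}
For $f=0$ this says that $[\Sigma,\F(A)]=\colim_jH(A^{\Sigma_j})$.
\end{lem}
\begin{proof}
Let $L$ be a triangulation of a product of finite complexes. Subdivide the factors finely. Then for each vertex $v$ of the product, all closed product cells containing $v$ lie in the open star of some vertex $\psi(v)$ of $L$. The vertices of a cell go into the carrier of any point of that cell. So $\psi$ extends multi-affinely to a morphism from the product of the algebraic realizations to $\A(L)$. Its topological realization is linearly homotopic to the identity, by a homotopy preserving each subcomplex of $L$.

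Telescopes commute with homotopy pullbacks. By Lemma~\ref{telescope} we may therefore add constants and replace $\F$ by $M$. We compute the homotopy pullback using Kan's functor $\mathrm{Ex}^\infty$.

(1) A class is represented by an element of $N(B^L)$, where $L=\sd^i(\Sigma\times\Delta^1)$, together with lifts of its two ends to $A_f$ and $A_g$. Pull it back along $\psi\colon\A(\Sigma_j)\times\A(I_r)\to\A(L)$. The result is an element of $N(C_r(A^{\Sigma_j}))$ representing the same class.

(2) Write the class as $[a_0]-[a_1]$. A homotopy between $a_0$ and $a_1$ is given by similar data on $L=\sd^i(\Sigma\times\Delta^1\times\Delta^1)$. Pulling back along $\psi$, we get an element of $N(C_r(A^{\Sigma_j})^{I_l})$. Its two ends are the pullbacks of $a_0$ and $a_1$ along maps $\A(\Sigma_j)\times\A(I_r)\to\A(\Sigma)$. For each simplex $\sigma$ of $\Sigma_j$, these maps send $\sigma\times I_r$ into the carrier of $\sigma$. So both are linearly homotopic to the projection followed by the last vertex map.
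\end{proof}

\section{Moving lemma}\label{movingsec}
We want to replace a chain of $r$ paths by single paths whose ends are still defined over $A_f$ and $A_g$. The inner vertices are defined only over $B$. We place them in a partial compactification where they extend over $A$, and then take residual intersections.

Keep the notation $Y$ and $x_\alpha$, and fix $q\geqslant1$. Let $R\subset\Os(Y)[p_0,\dots,p_q,w]$ be the subring generated by $w$ and the products $m_{i\alpha}=p_ix_\alpha$. Let $\fd\subset R$ be the ideal generated by the $p_i=m_{i0}$. Then
\[
U=\Spec R\setminus Z(\fd)=Y\times(\A^{q+1}\setminus0)\times\A^1.
\]
Let $S$ be a ring, and let $P,Q\in S[T]$ be monic of degrees $e,e'\geqslant1$. For $0\leqslant i\leqslant q$ put $u_{il}=P(m_{il})$ if $0\leqslant l\leqslant d$, and $u_{i,d+1}=w$. Let $\phi_0,\dots,\phi_{q+d}$ be polynomials of degree $<e$ in the $m_{i\alpha}$. Define two systems of $q+d+2$ elements of $R_S=R\otimes S$:
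\begin{equation}\label{systems}
\begin{gathered}
F_j=\phi_j+\sum_{i+l=j,\ l\leqslant d}u_{il}\quad(0\leqslant j\leqslant q+d),\qquad F_{q+d+1}=w,\\
\Theta_j=\sum_{i+l\equiv j+1}p_iQ(u_{il})\quad(0\leqslant j\leqslant q+d+1).
\end{gathered}
\end{equation}
The congruence is modulo $q+d+2$. An element of $R_S$ is \emph{small} if it equals $\sum p_ig_i$, where the $g_i$ have degree $<e'$ in $w$ and the $m_{i\alpha}$.

\begin{lem}\label{finite}
For any system $\delta$ of small elements, the closed subschemes $Z(F)$ and $Z(F+\Theta+\delta)$ of $\Spec R_S$ are finite over $S$.
\end{lem}
\begin{proof}
Take a point of $\Spec R_S$ in a valued field with $|S|\leqslant1$, and use the maximum norm for vectors. Put $\nu=\max|u_{il}|$. By~\eqref{quad}, $\max|m_{i\alpha}|$ is attained with $\alpha\leqslant d$. So if $\nu\leqslant1$, all generators of $R$ have absolute value $\leqslant1$. Suppose that $\nu>1$. We show that neither system vanishes.

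All generators have absolute value $\leqslant\nu$, and $|\phi_j|<\nu$. The matrix $(m_{i\alpha})$ has rank at most one. Hence the pairs $(i,l)$ with $l\leqslant d$ and $|u_{il}|=\nu$ form a product $I\times J$. If it is nonempty, put $l_0=\min J$ and $j_0=\min I+l_0$. Otherwise $|w|=\nu$, and we put $l_0=d+1$ and $j_0=q+d+1$. In both cases
\[
|F|=|F_{j_0}|=\nu,\qquad |F_j|<\nu\quad\text{for }j<j_0.
\]
This settles $Z(F)$. It also settles the case $p=0$, where $\Theta=\delta=0$.

Let $p\neq0$, and let $i_0$ be the first index with $|p_{i_0}|=|p|$. It equals $\min I$ when $I\times J$ is nonempty. The terms $p_iQ(u_{il})$ have absolute value at most $|p|\nu^{e'}$. Equality holds for $(i_0,l_0)$, and it forces $i\geqslant i_0$ and $l\geqslant l_0$. So for $j\equiv i_0+l_0-1$ we have
\[
|\Theta|=|\Theta_j|=|p|\nu^{e'}>|\delta|.
\]
Suppose that $F+\Theta+\delta=0$. Then $|p|\nu^{e'}=\nu$, so $|p|\leqslant1$ and all $|u_{i0}|\leqslant1$. Hence $l_0\geqslant1$ and $0\leqslant j=i_0+l_0-1<j_0$. Now $|F_j|$ and $|\delta_j|$ are both less than $|\Theta_j|=\nu$, a contradiction.
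\end{proof}

\begin{lem}\label{moving}
Let $r\geqslant2$. Every element of $N(C_r(A))$ is equivalent to a chain with pairwise disjoint edges $\gamma_i$ which has the following property. Put $\Gamma=\gamma_1\sqcup\dots\sqcup\gamma_r$ and $y=y_1\sqcup\dots\sqcup y_{r-1}$. There are $\Gamma',\Lambda\in N(C_1(A))$ such that
\begin{enumerate}
\item $\Lambda(0)=y_0\sqcup\Gamma'(0)$ over $A_f$ and $\Lambda(1)=y_r\sqcup\Gamma'(1)$ over $A_g$;
\item the paths $\Gamma\sqcup\Gamma'$ and $y\sqcup\Lambda$ are joined by an element of $N(B[s,t])$ which is independent of $s$ at $t=0$ and $t=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Start from an embedded chain $\xi$. We modify it using Lemma~\ref{moves}.

\emph{Step 1: separating the edges.} Add coordinates whose values on $\xi$ are the barycentric coordinates $t_0,\dots,t_r\in C_r(A)$. Then the $\gamma_i$ are pairwise disjoint over $B[t]$. Moreover $\Gamma(0)=y_0\sqcup y$ and $\Gamma(1)=y\sqcup y_r$. Add also a coordinate $z$ with value $h^{-1}(t_1+\dots+t_{r-1})$, so that $z=h^{-1}$ on $y$. From now on $Y$ is the resulting ambient space, $d$ is its relative dimension, and $\tau$ is the framing of $y$.

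\emph{Step 2: extending $y$ over $A$.} Choose a power $\mu$ of $h$ such that all $\mu x_\alpha|_y$ are integral over $A$. Let $R_0$ be the ring generated by the $p_0x_\alpha$, so that $Y\times\Gm$ is open in $\Spec R_0$. The scheme $y\times\{\mu\}$ is finite over $B$, hence closed in $\Spec(R_0\otimes B)$. Clearing denominators, we find $b\geqslant1$ and $\phi_0,\dots,\phi_d\in R_0\otimes A$ which induce on it the framing $h^b\cdot(\tau,p_0-\mu)$.

Put $q=b(d+1)$ and $\phi_{d+i}=zp_i$ for $1\leqslant i\leqslant q$. On $y\times\{(\mu,0,\dots,0)\}$ the system $\phi$ induces the framing
\[
\operatorname{diag}(h^b,\dots,h^b,h^{-1},\dots,h^{-1})\cdot(\tau,p_0-\mu,p_1,\dots,p_q).
\]
This diagonal matrix has determinant one, so it is a product of elementary matrices. The same holds for $\operatorname{diag}(\mu,\mu^{-1},1,\dots,1)$. Such products lift along the surjection $C_r(A)\to B^{r-1}$ given by the inner vertices. Add coordinates $p$ to $\xi$, with value the first column of a lift of the second matrix. Then multiply the framing by a lift of the first matrix. Finally add the coordinate $w$ and the equation $w$. Now $\xi$ lies in $U$, and $y$ is framed by $(\phi,w)$.

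Choose a monic $P\in A[T]$ of large degree with all $P(m_{il})\in I_y^2$, and define $F$ over $A$ by~\eqref{systems}. Then $Z(F)$ is finite over $A$, and $F$ induces the framing of $y$. Write $Z(F)_B=y\sqcup y'$. The part $y'$ may meet $Z(\fd)$. It will be split off from all the zero schemes below.

\emph{Step 3: avoiding $y'$.} The closed set $\supp(\xi)_B\cap y'$ misses the fibres over the inner vertices. So there is a function $\rho$ on $Y\times\A^{q+1}$ over $B^{I_r}$ which is $0$ on these fibres, and $1$ on that closed set and on both end fibres. It is defined over $C_r(A)$. Replace the last equation of $\xi$ by $w-\rho$. This leaves $y$ unchanged. Since $w=0$ on $Z(F)$, now $\Gamma$ misses $y'$, and $y_0$ and $y_r$ miss $Z(F)$ over $A_f$ and $A_g$.

\emph{Step 4: interpolation.} Let $\fa\subset R_A$ and $\fa'\subset R_B$ be the ideals of $Z(F)$ and $y'$. By disjointness the maps
\[
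\fd\fa^2R_{A_f}\to R_{A_f}/I_{y_0}^2,\quad
\fd\fa^2R_{A_g}\to R_{A_g}/I_{y_r}^2,\quad
\fd\fa'^2R_{B[t]}\to R_{B[t]}/I_\Gamma^2
\]
are surjective. Their targets are finite modules over $A_f$, $A_g$ and $B[t]$. So for large $e'$ they remain surjective on small elements. Choose a monic $Q\in A[T]$ of such a degree with all $Q(u_{il})\in\fa^2$. Then $\Theta$ has entries in $\fd\fa^2$.

Choose small systems $\delta_0,\delta_1$ in the first two ideals such that $G_0=F+\Theta+\delta_0$ induces the framing of $y_0$, and $G_1=F+\Theta+\delta_1$ that of $y_r$. Over $B$ both induce the framing of $y$. Hence $G'=(1-t)G_0+tG_1$ induces the framing of $\Gamma$ at $t=0,1$. The discrepancy modulo $I_\Gamma^2$ is thus divisible by $t(t-1)$. So there is a small system $\delta$ in the third ideal such that $G''=G'+t(t-1)\delta$ induces the framing of $\Gamma$. Put $G=(1-s)G''+sG'$.

By Lemma~\ref{finite}, the zero schemes of $G_0$, $G_1$ and $G$ are finite over $A_f$, $A_g$ and $B[s,t]$. The congruences with $F$ give decompositions
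\[
Z(G_0)=Z(F)\sqcup y_0\sqcup\Gamma'_0,\quad Z(G_1)=Z(F)\sqcup y_r\sqcup\Gamma'_1,\quad Z(G)=y'\sqcup\Xi.
\]
All three systems equal $F$ modulo $\fd$. So $\Gamma_0'$, $\Gamma_1'$ and $\Xi$ lie in $U$, and they are embedded correspondences framed by these systems. At $s=0$ we have $\Xi=\Gamma\sqcup\Gamma'$, where $\Gamma'$ has ends $\Gamma'_0$ and $\Gamma_1'$. At $s=1$ we have $\Xi=y\sqcup\Lambda$, because $G'\equiv F$ modulo $\fa^2$. The ends of $\Lambda$ are $y_0\sqcup\Gamma_0'$ and $y_r\sqcup\Gamma_1'$. So $\Gamma'$ and $\Lambda$ belong to $N(C_1(A))$, and $\Xi$ is the required homotopy.
\end{proof}

\section{Zariski descent}\label{descentsec}

\begin{lem}\label{surj}
The image of $H(C_r(A))\to\pi_0\Ps(A)$ is contained in the image of $H(A)$.
\end{lem}
\begin{proof}
By Lemma~\ref{quillen} we may assume that $r\geqslant2$. Take a chain $\xi$ as in Lemma~\ref{moving}. We compute in the fundamental groupoids of $\F(A_f)$, $\F(A_g)$ and $\F(B)$, which are Picard groupoids. The class of $\xi$ is that of the triple $(y_0,y_r,\theta)$, where $\theta=\gamma_r\circ\dots\circ\gamma_1$.

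The isomorphism $\Gamma\colon y_0+y\to y_r+y$ equals $\theta'+1_y$ for a unique $\theta'\colon y_0\to y_r$. Identify all $y_i$ with $y_0$ by means of the $\gamma_i$. Then $\Gamma$ becomes a cyclic permutation of $r$ copies of $y_0$. This permutation is defined over $A_f$. Hence $\theta^{-1}\theta'$ lifts to an automorphism of $y_0$ in $\F(A_f)$, and $(y_0,y_r,\theta')$ also represents $\xi$.

Cancelling $y$ in Lemma~\ref{moving}(2) gives $\theta'+\Gamma'=\Lambda$. Thus $[\xi]=[\Lambda]-[\Gamma']$ in $\pi_0\Ps(A)$, and Lemma~\ref{quillen} applies to both terms.
\end{proof}

\begin{lem}\label{inj}
The map $H(A)\to H(C_r(A))$ is injective.
\end{lem}
\begin{proof}
Let $a_0,a_1\in N(A)$ have the same image. After adding a constant, they are the ends of some $\xi\in N(C_r(A)^{I_l})$. We let the covering degenerate at both ends. Put $\tilde A=A^{I_{l+2}}$ and $\tilde f=(t_1+\dots+t_{l+1})f$. Form $C_r(\tilde A)$ and $\Ps(\tilde A)$ with respect to $\tilde f$.

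By flatness of $C_r$ and (F2), we can glue the pullback of $a_0$ on the first edge, $\xi$ on the middle edges, and the pullback of $a_1$ on the last edge. This gives an element of $N(C_r(\tilde A))$. By Lemma~\ref{surj} its class in $\pi_0\Ps(\tilde A)$ comes from some $\beta\in H(\tilde A)$. Contracting the edges one at a time shows that $H(\tilde A)=H(A)$. At both end vertices $\tilde f=0$, so there $\Ps=\F(A)$. Therefore $[a_0]=\beta=[a_1]$.
\end{proof}

\begin{thm}\label{descent}
The presheaves of spaces $\F$ and $\F_n$ are Zariski sheaves on the category of all affine schemes.
\end{thm}
\begin{proof}
Apply Lemmas~\ref{surj} and~\ref{inj} to the rings $A^{\Sigma_j}$. By Lemma~\ref{approx} the map $[\Sigma,\F(A)]\to[\Sigma,\Ps(A)]$ is bijective for every finite $\Sigma$. Both spaces are grouplike, so $\F(A)\simeq\Ps(A)$. Also $\F(0)$ is contractible. The coverings given by $f$ and $1-f$ are stable under base change. With the empty covering they generate the Zariski topology, by induction on the length of a partition of unity. Finally, $\F_n$ is a retract of $\F$.
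\end{proof}

\begin{cor}\label{field}
If $A$ is ind-smooth over a field, then $\Phi$ is an equivalence. In particular $H_n(E)=K_n^{MW}(E)$ for every field $E$, and the point $(a_1,\dots,a_n)$ corresponds to $[a_1]\cdots[a_n]$.
\end{cor}
\begin{proof}
The ring $A$ is ind-smooth over the prime field, and both sides commute with filtered colimits. Apply (F4), Theorem~\ref{descent} and Morel's theorem.
\end{proof}

\section{Transfer maps}\label{transfersec}
Extend $\F$ from affine schemes to a Zariski sheaf of spaces on all schemes. Let $\F(X\on Z)$ be the fibre of $\F(X)\to\F(X\setminus Z)$. It depends only on a Zariski neighborhood of $Z$, and it takes disjoint unions of supports to products. The next proof uses this on singular schemes, even when $X$ is smooth.

\begin{lem}\label{excision}
Let $X$ be a noetherian affine scheme and $Z=Z(f)$. Let $X'\to X$ be an affine \'etale map which is an isomorphism over $Z$. Then $\F(X\on Z)\to\F(X'\on Z)$ is an equivalence.
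\end{lem}
\begin{proof}
By Zariski's main theorem, $X'$ is open in a closed subscheme $\bar X\subset\A^m_X$ which is finite over $X$. We may assume that the coordinates $v_i$ vanish on $Z\subset X'$. Since $X'$ is \'etale, there are $F_i\in I_{\bar X}$ with $F_i\equiv v_i$ modulo $(f)+(v)^2$. Adding elements of $I_{\bar X}^2$, we make $F$ a monic system of degree at least two. Then $T=Z(F)$ is finite and framed over $X$. By Nakayama's lemma it coincides with $X'$ near $Z$. Shrinking $X'$, we may assume that it is open in $T$.

The copy of $Z$ in $X'$ is open and closed in $T_Z$. Extension by zero and the transfer give
\[
\operatorname{tr}\colon\F(X'\on Z)\simeq\F(T\on Z)\to\F(T\on T_Z)\to\F(X\on Z).
\]
Let $\operatorname{res}$ be the map in the statement. The diagonal is open and closed in $X'\times_XT$, and it contains $X'\times_XZ$. By base change, $\operatorname{res}\circ\operatorname{tr}$ is the transfer along the identity of $X'$ with some framing. This is an equivalence.

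Change the constant and linear terms of $F$ to get a system $F'$ with $F'\equiv F$ modulo $f$ and $F'\equiv v$ modulo $(v)^2$. The monic system $(1-s)F+sF'$ defines a finite framed scheme over $X\times\A^1$ which is constant over $Z\times\A^1$. Pull back to it, project to the support $Z\times\A^1$, and transfer. This gives a map
\[
\F(X\on Z)\to\F(X\times\A^1\on Z\times\A^1).
\]
At $s=0$ it is $\operatorname{tr}\circ\operatorname{res}$. At $s=1$ it is the identity, because the zero section is an open and closed part of $Z(F')$ with trivial framing. So $\operatorname{tr}\circ\operatorname{res}$ is homotopic to the identity.
\end{proof}

The next lemma is a relative form of the injectivity theorem of Voevodsky and Garkusha--Panin~\cite{GP2}; compare~\cite{DKO}.

\begin{lem}\label{generic}
Let $\Ms$ be a framed presheaf over a discrete valuation ring $V$ with uniformizer $\pi$. Let $S$ be the local ring of a smooth $V$-scheme at a point of the special fibre. Then $\Ms(S)\to\Ms(S_{(\pi)})$ is injective.
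\end{lem}
\begin{proof}
An element of the kernel comes from some $\alpha\in\Ms(X)$ which vanishes on $X_\phi$. Here $X$ is an affine neighborhood of the point, and $\phi\neq0$ in $S/\pi$. We may assume that $X$ has positive relative dimension.

Let $\Delta$ be the canonical section of $X_S\to\Spec S$. Choose \'etale coordinates $t_i$ near $\Delta$ which vanish on it. On the closed fibre, $\phi$ is a nonzero power series in the $t_i$. It remains nonzero on the curve $C=\{t_i=t_1^{e_i},\ i\geqslant2\}$ for suitable exponents. Put $t=t_1$. After shrinking, $C$ is affine and \'etale over $\A^1_S$, we have $\Delta=Z(t)$, and $\phi$ has no zeros off $\Delta$ in the closed fibre of $C$.

Let $\bar C$ be a projective compactification of $C$, and let $\mathcal I$ be the ideal of $\bar C\setminus C$. We use Zariski's argument for semiampleness. The sequences
\[
0\to\mathcal I((e-1)\Delta)\to\mathcal I(e\Delta)\to\Os_\Delta\to0
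\]
show that the modules $H^1(\bar C,\mathcal I(e\Delta))$ are successive quotients of a noetherian module. So they stabilize, and some $\mathcal I(e\Delta)$ with $e\geqslant1$ has a section without zeros on $\Delta$. Its reciprocal is a map $\psi\colon\bar C\to\PP^1_S$ with $\psi^{-1}(0)=e\Delta$ which sends $\bar C\setminus C$ to $\infty$. Thus $C'=\psi^{-1}(\A^1_S)\subset C$ is affine and proper over $\A^1_S$, hence finite.

For large $j\geqslant2$ the map $\chi=t+\psi^j\colon C'\to\A^1_S$ is finite too. The equation $\chi-s$ and the form $dt$ frame a homotopy from $Z(\chi)=\Delta\sqcup D_0$ to $D_1=Z(\chi-1)$. The induced framing of $\Delta$ is trivial. The $D_i$ are finite over the local ring $S$ and miss $\Delta$, so they map to $X_\phi$. Hence $\alpha|_S=D_1^*\alpha-D_0^*\alpha=0$.
\end{proof}

\section{The case of a discrete valuation ring}\label{dvrsec}
We recall some facts on Milnor--Witt $K$-theory. For a field $E$ and $n\geqslant1$, the group $K^{MW}_n(E)$ is generated by the symbols $[a_1]\cdots[a_n]$. The map $K_n^{MW}(E)\to K_n^M(E)\times W(E)$ is injective for $n\geqslant0$. This is due to Morel, and to Carlier in characteristic two; see~\cite[\S2]{Deg}.

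For a discrete valuation ring with uniformizer $\pi$, fraction field $E$ and residue field $\bar E$, there is a surjective residue map $\partial\colon K_n^{MW}(E)\to K^{MW}_{n-1}(\bar E)$. It lifts the tame symbol and the second residue of Witt groups. For $n\geqslant1$ its kernel is generated by symbols of units (\cite[Theorem 3.22]{Morel}, \cite[Theorem 2.5.9]{Deg}).

\begin{lem}\label{residue}
Let $\Os$ be such a ring with $\operatorname{char}E=0$, and let $n\geqslant1$. The image of $H_n(\Os)$ in $K_n^{MW}(E)$ is $\ker\partial$. Moreover $\partial([\pi]\beta_E)=\beta_{\bar E}$ for all $\beta\in H_n(\Os)$.
\end{lem}
\begin{proof}
Symbols of units come from $H_n(\Os)$. It remains to check that $\partial\beta_E=0$ and $\partial([\pi]\beta_E)=\beta_{\bar E}$ for $\beta=(Z,\tau,u)$. We may do this separately in Milnor $K$-theory and in the Witt ring.

The framing trivializes the dualizing module of $Z$. It therefore defines a transfer $\operatorname{tr}_\tau$ of nondegenerate symmetric bilinear forms, compatible with base change~\cite{SS}. We claim that over any field $E'$ the two components of $(Z,\tau,u)$ are
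\[
\sum_{z\in Z}\ell(\Os_{Z,z})N_{E'(z)/E'}\{u_1(z),\dots,u_n(z)\}
\quad\text{and}\quad
\operatorname{tr}_\tau\prod_i(\la u_i\ra-1).
\]
Both expressions are additive and stable, and vanish if some $u_i=1$. The first is homotopy invariant by \cite[Theorem 5.1]{MVW}. The second is homotopy invariant since $W(E'[t])=W(E')$~\cite{Knebusch}. Both have the right values on symbols, so the claim follows from Corollary~\ref{field}.

For $\beta$ over $\Os$ the second expression is the class of a form over $\Os$. Its second residue is zero, and its first residue is its reduction. This proves both equalities in the Witt ring.

For the first expression use $\partial\circ N=\sum_wN\circ\partial_w$, where $w$ runs over the extensions of the valuation to $E(z)$ \cite[\S7.4]{GS}. We have $\partial_w\{u\}=0$ and $\partial_w\{\pi,u\}=e_w\{\bar u\}$. The equalities now follow from the length formula
\[
\ell(\Os_{Z,z_0}/\pi)=\sum_{z,w}\ell(\Os_{Z,z})\,e_w\,[\bar E(w):\bar E(z_0)].
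\]
Here $z_0$ is a closed point of $Z$, and the sum is over the $w$ centred at $z_0$.
\end{proof}

For the rest of the section $V$ is a discrete valuation ring with uniformizer $\pi$, perfect residue field $k$, and fraction field $K$ of characteristic zero. The passage to the special fibre in the next lemma follows the proofs of the localization theorems in~\cite{Hoyois,DKO}.

\begin{lem}\label{special}
Let $\Ms$ be a framed presheaf over $V$. Suppose that $\Ms(X)\cong\Ms(U)$ for every affine \'etale map $U\to X$ with $U_k=X_k$. Then there is a framed presheaf $\bar\Ms$ over $k$ with $\Ms(X)\cong\bar\Ms(X_k)$, naturally in $X$.
\end{lem}
\begin{proof}
Let $(S,I)$ be a henselian pair of $V$-algebras, and let $X'$ be smooth and affine over $V$. Then $N(S,X')\to N(S/I,X')$ is surjective. Indeed, complete the support to the zero scheme of a monic system in affine space, and lift the system. The idempotent defining the support lifts by the henselian property. The map to $X'$ lifts by~\cite{Elkik}.

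Every smooth affine $k$-scheme has a smooth affine lift to $V$ \cite[Tag 07M8]{Stacks}. By the first paragraph, a correspondence $\bar c\colon X_k\to X'_k$ lifts to $c\colon U\to X'$, with $U$ as in the statement. Define $\bar c^*$ to be $c^*\colon\Ms(X')\to\Ms(U)\cong\Ms(X)$.

Let $c_0,c_1$ be lifts, over a common $U$, of the ends of a homotopy over $X_k$. By (F2) these data glue to a correspondence over $\Os(U)[t]/(\pi t(t-1))$. It lifts to the henselization along $\pi t(t-1)$, hence to an \'etale neighborhood of $X_k\times\A^1$ in $U\times\A^1$. The value of $\Ms$ on that neighborhood is $\Ms(X)$, so $c_0^*=c_1^*$. Thus $\bar c^*$ depends only on the homotopy class of $\bar c$. By (F1) it may be computed from any tangentially framed lift.

Given $\bar c$ and $\bar c'\colon X'_k\to X''_k$, lift $\bar c'$ to $U'\to X''$ and then $\bar c$ to $U\to U'$. This shows compatibility with composition, and additivity is clear. In particular $\bar\Ms(X_k)=\Ms(X)$ is canonically independent of the lift $X$.
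\end{proof}

Now regard $\F_n$ as a presheaf of connective spectra on smooth affine $V$-schemes. Let $\Ls_n$ be the associated Zariski sheaf of spectra on $\Sm_V$. By Theorem~\ref{descent},
\begin{equation}\label{cover}
\Omega^\infty\Ls_n(X)=\F_n(X)\qquad\text{for affine }X.
\end{equation}
We call a presheaf of spectra \emph{motivic} if it is an $\A^1$-invariant Nisnevich sheaf.

\begin{prop}\label{motivic}
The sheaf $\Ls_n$ is motivic for $n\geqslant2$.
\end{prop}
\begin{proof}
All schemes here have finite Zariski cohomological dimension, so Postnikov towers converge. By (F5) the restriction of $\Ls_n$ to $\Sm_K$ is motivic, and by (F3) it has framed transfers. So $\mathcal J(X)=\Ls_n(X_K)$ is motivic on $\Sm_V$.

The negative homotopy groups of $\mathcal J$ are framed presheaves. They vanish on local rings of the generic fibre. They also vanish on the rings $\Os=S_{(\pi)}$ of Lemma~\ref{generic}, because $\Os\otimes_VK$ is a field. By that lemma they vanish on all local rings. So $\mathcal J$ is the sheafification of $X\mapsto\F_n(X_K)$.

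It suffices to prove that the fibre $\mathcal S$ of $\Ls_n\to\mathcal J$ is motivic. Its homotopy sheaves vanish in degrees $<-1$. In degree $j\geqslant-1$ they are associated with
\[
\Ms_j(X)=\pi_j\F_n(X\on X_k)\quad(j\geqslant0),\qquad
\Ms_{-1}(X)=\coker\bigl(H_n(X)\to H_n(X_K)\bigr).
\]
We claim that each $\Ms_j$ has the same Zariski sheaf as $X\mapsto\bar\Ms_j(X_k)$, for some framed presheaf $\bar\Ms_j$ over $k$. The Postnikov layers of $\mathcal S$ are then shifts of $X\mapsto R\Gamma_{\mathrm{Zar}}(X_k,\bar\Ms_j)$. They are motivic by (F5), and the proposition follows.

For $j\geqslant0$ the claim follows from Lemmas~\ref{excision} and~\ref{special}. For $j=-1$ consider the maps of framed presheaves
\[
H_{n-1}(X_k)\xleftarrow{\ a\ }H_{n-1}(X)\xrightarrow{\ b\ }\Ms_{-1}(X),
\]
where $a$ is restriction and $b(\beta)=[\pi]\beta_K$. On a ring $\Os=S_{(\pi)}$, Lemma~\ref{residue} shows that $\partial$ identifies $\Ms_{-1}(\Os)$ with $H_{n-1}(\Os/\pi)$, and that $\partial b=a$. Moreover $a$ is surjective there, since symbols lift. Hence the four framed presheaves $\coker a$, $\coker b$, $a(\ker b)$ and $b(\ker a)$ vanish on these rings. They vanish on the generic fibre too. By Lemma~\ref{generic} their Zariski sheaves are zero. So we may take $\bar\Ms_{-1}=H_{n-1}$.
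\end{proof}

Let $\SH^{S^1,\mathrm{fr}}(V)$ be the category of motivic presheaves of spectra with framed transfers. Proposition~\ref{motivic} says that $\Ls_n$ is the motivic localization of $\F_n$. With (F3) and~\eqref{cover} this gives the following.

\begin{cor}\label{S1}
For smooth affine $X$ over $V$ and $n\geqslant2$,
\[
\F_n(X)\simeq\Map_{\SH^{S^1,\mathrm{fr}}(V)}(X_+,\Gm^{\wedge n}).
\]
\end{cor}

\section{Isomorphism}\label{isosec}
It remains to invert $\Gm$. We adapt Voevodsky's cancellation argument~\cite{Voev}, whose framed version over a field is in~\cite{AGP}. Let $\kappa$ be the identity of $\Gm$ minus the constant map $1$. This is the projector defining $\Gm^{\wedge1}$. Let $\Omega_{\Gm}\F_{n+1}(A)$ be the corresponding summand of $\F_{n+1}(A[t^{\pm1}])$.

\begin{lem}\label{cancel}
Let $V$ be as in Corollary~\ref{S1}. For every $V$-algebra $A$ and $n\geqslant0$, the map $\F_n(A)\to\Omega_{\Gm}\F_{n+1}(A)$, $c\mapsto c\otimes\kappa$, is an equivalence.
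\end{lem}
\begin{proof}
By the last statement of Lemma~\ref{approx}, it suffices to prove bijectivity on $\pi_0$ for all $V$-algebras. We may replace $\Gm^{\wedge n}$ by $\Gm^n$, keeping the last factor reduced.

Let $c=(Z,\tau,(u',u))\in N(A[t^{\pm1}],\Gm^n\times\Gm)$. The functions $u^{\pm1}$ are integral over $A[t^{\pm1}]$. So at valued points they are bounded by a fixed power of $\max(|t|,|t|^{-1})$. For large $e$ the subscheme $t^e=u$ of $Z$ is therefore finite over $A$. Frame it by $\tau$ and a lift of $t^e-u$, and map it to $\Gm^n$ by $u'$. Call its class $\rho_e(c)\in H(A)$.

This construction respects disjoint unions and stabilization, and applies to homotopies. So any relation between classes of correspondences yields the same relation between their images under $\rho_e$, for all large $e$. The monic polynomials $t^e-t$ and $t^e-1$ are homotopic, and the root $0$ of the first one has framing $-t$. Hence for $c$ defined over $A$,
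\[
\rho_e(c\otimes\kappa)=-\la-1\ra c.
\]
Here $\la-1\ra$ is the point framed by $-t$, and its square is $1$. This proves injectivity.

Let $\sigma$ be the transposition of $\Gm^2$. On $\A^2/(\A^2\setminus0)$ the transposition is homotopic to $\operatorname{diag}(1,-1)$, by elementary matrices. Desuspending twice, we obtain in motivic $S^1$-spectra
\[
\sigma\circ(\kappa\otimes\kappa)=\kappa\otimes\epsilon,\qquad
\epsilon=-\kappa\circ(t\mapsto-t)\circ\kappa,\qquad\epsilon^2=\kappa.
\]
By Corollary~\ref{S1} these identities hold for homotopy classes of framed correspondences over $V$.

Now let $c$ be a class over $A[t^{\pm1}]$ with $c=\kappa c\kappa$. The identities give
\[
\sigma(c\otimes\kappa)\sigma=c\otimes\epsilon^2=c\otimes\kappa.
\]
Apply $\rho_e$ in the last variable, for $e$ large. We get $\rho_e(c)\otimes\kappa=-\la-1\ra c$, which proves surjectivity.
\end{proof}

\begin{thm}\label{main}
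Let $D$ and $A$ be as in Theorem~\ref{intro}. Then
\[
\Phi\colon\F_n(A)\longrightarrow\Map_{\SH(A)}(\mathbf 1,\Gm^{\wedge n})
\]
is an equivalence for all $n\geqslant0$. In particular $H_0(\ZZ F(\Delta_A^\bullet,\Gm^{\wedge n}))\cong\pi^{n,n}(A)$.
\end{thm}
\begin{proof}
Both sides commute with filtered colimits, so we may assume that $X=\Spec A$ is smooth over $D$. Both sides are Zariski sheaves on $X$, by Theorem~\ref{descent}. Since $X$ is noetherian of finite dimension, it suffices to compare stalks. Corollary~\ref{field} and Popescu's theorem treat the local rings which contain a field. We are left with the case $D=V$ of Corollary~\ref{S1}.

The objects $X_+$ and $\Gm^{\wedge1}$ are compact in $\SH^{S^1,\mathrm{fr}}(V)$, and the cyclic permutation of $\Gm^{\wedge3}$ is trivial there. So mapping spaces after inverting $\Gm^{\wedge1}$ are computed by a telescope. By (F3) and Corollary~\ref{S1},
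\begin{align*}
\Map_{\SH(V)}(X_+,\Gm^{\wedge n})
&\simeq\colim_j\Map_{\SH^{S^1,\mathrm{fr}}(V)}(X_+\wedge\Gm^{\wedge j},\Gm^{\wedge(n+j)})\\
&\simeq\colim_j\Omega^j_{\Gm}\F_{n+j}(A).
\end{align*}
The map $\Phi$ is the map from the first term to the last colimit. It is an equivalence by Lemma~\ref{cancel}.
\end{proof}

\begin{rem}
For non-local rings the group does not embed in the Milnor--Witt $K$-theory of the function field. The quadric $xy=z(1-z)$ over $\mathbb C$ is an affine bundle over $\PP^1$. The topological Hopf map $\PP^1\simeq S^1\wedge\Gm\to\Gm$ gives a class in its $\pi^{1,1}$. This class is nonzero by Betti realization, and it vanishes over $\A^1\subset\PP^1$. By Theorem~\ref{main} it is the class of a linear framed correspondence.
\end{rem}

\begin{rem}
The theorem fails for singular rings. Let $A=k[t^2,t^3][(1-t^2)^{-1}]$, and let $\tilde A$ be its normalization. By cdh descent~\cite{Cis} we have $\pi^{1,1}(A)=\pi^{1,1}(\tilde A)=H_1(\tilde A)$. For reduced rings $S$, the norm of $u$ defines a natural map $H_1(S)\to S^\times$. Since $1+t\in\tilde A^\times$ does not lie in $A$, the class $[1+t]$ does not come from $H_1(A)$.

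For arbitrary regular rings, Theorem~\ref{descent} reduces the question to local rings. Our argument leaves open those which are not ind-smooth over a field or over a discrete valuation ring with perfect residue field.
\end{rem}

\end{document}
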